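\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mur}{\mu_{\RR}}
\newcommand{\muc}{\mu_{\CC}}
\newcommand{\muhk}{\mu_{\mathrm{HK}}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\loj}{{\L}ojasiewicz}
\newcommand{\hk}{hyperk\"ahler}
\begin{document}

\title[{\L}ojasiewicz Inequalities for Hyperk\"ahler Moment Maps]
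{{\L}ojasiewicz Inequalities for Nonabelian Hyperk\"ahler Moment Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the norm-square of a \hk\ moment map for a linear action of any compact group satisfies a gradient inequality with exponent $3/4$ wherever the moment map is small, and everywhere if it is homogeneous. We then determine exactly the connected groups for which the norm-squares of the \hk\ and complex moment maps always satisfy a global \loj\ inequality, and those for which their gradient trajectories are always bounded. This disproves a conjecture of Jeffrey, Kiem and Kirwan. We also show that the Kirwan map of a smooth \hk\ quotient of a vector space by a connected group need not be surjective.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $K$ act linearly on a quaternionic vector space $W$, with \hk\ moment map $\muhk=(\mur,\muc)$. If $0$ is a regular value, then $M=\muhk^{-1}(0)/K$ is a \hk\ orbifold \cite{HKLR}, and restriction defines the \emph{\hk\ Kirwan map} $H_K^\ast\to H^\ast(M)$. (Cohomology has rational coefficients throughout.) The symplectic analogue of this map is surjective, as Kirwan proved by Morse theory with the norm-square of the moment map \cite{Kirwan}. In the \hk\ setting, surjectivity is known for tori \cite{Konno} and for quiver varieties \cite{MN1}. McGerty and Nevins \cite{MN2} found counterexamples for a nonlinear action, on $T^\ast(SL_n\times\CC^n)$. To our knowledge the linear case has remained open.

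The analytic obstacle to Kirwan's method is that $\muhk$ is not proper, so gradient trajectories might escape to infinity. Jeffrey, Kiem and Kirwan \cite{JKK} conjectured that the trajectories of $-\nabla|\muc|^2$ never do so, proved this for circles, and showed that it would imply surjectivity. Fisher \cite{Fisher} extended an inequality of Neeman \cite{Neeman} to a global \loj\ inequality for the K\"ahler moment map of any linear action. He deduced the same inequality for $|\muc|^2$ and $|\muhk|^2$ when $K$ is a torus, and with it the conjecture for tori. For nonabelian $K$ the squared norm of the gradient contains a cubic term of indefinite sign, and his argument stops there.

Our goal is to settle the nonabelian case. Theorem \ref{Estimate} gives Fisher's inequality for $|\muhk|^2$ at the level zero, for every compact group. It gives the inequality at all levels when $K$ is semisimple, and improves the exponent to $1/2$ when $0$ is a regular value. Theorems \ref{FlowTheorem} and \ref{MainTheorem} then determine how far the hypothesis on $K$ can be weakened. The following table lists the connected groups for which each property holds for all linear actions and all moment maps; $r$ is the rank of $[K,K]$.
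\[
\begin{array}{c|c|c}
 & \text{global \loj\ inequality} & \text{bounded trajectories}\\ \hline
|\muhk|^2 & K \text{ semisimple, or } r\le1 & K \text{ semisimple, or } r\le 1\\
|\muc|^2 & K \text{ a torus, or } K=SO(3) & K \text{ semisimple, or a torus}
\end{array}
\]
In particular the conjecture of \cite{JKK} is false. So is the statement it was meant to prove: by Theorem \ref{KirwanFails}, the Kirwan map fails to be surjective for a family of smooth quotients by $SU(2)\times U(1)$.

Section \ref{Linear} fixes notation, and the results are stated in Sections \ref{Morse} and \ref{Inequalities}. We prove the estimates in Section \ref{Proof} and complete the classification in Section \ref{Classification}. Section \ref{Quadrics}, which can be read directly after Section \ref{Morse}, treats the smooth counterexamples.

\section{Linear Hyperk\"ahler Actions}\label{Linear}

Fix any invariant inner product on the Lie algebra $\fk$ of $K$. We extend it to a Hermitian product on $\fg=\fk_\CC$, and use it to identify spaces with their duals. Let $V$ be a unitary representation of $K$. We write $W=T^\ast V$ as $V\oplus V$, with $K$ acting diagonally and
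\[ I_1(v,w)=(iv,-iw),\qquad I_2(v,w)=(-w,v),\qquad I_3=I_1I_2. \]
For $\xi=(\xi_1,\xi_2,\xi_3)\in\fk^3$, the operator $D_\xi=\sum_a I_a\xi_a$ is symmetric for the real inner product of $W$. Define $\Phi:W\to\fk^3$ and its polarization $b$ by
\[ \inner{\Phi(x)}{\xi}=\tfrac12\inner{D_\xi x}{x},\qquad \inner{b(u,y)}{\xi}=\inner{D_\xi u}{y}. \]
The \hk\ moment maps are the maps $\muhk=(\mu_1,\mu_2,\mu_3)=\Phi-\zeta$ with $\zeta\in\fk^3$ fixed by $K$. We set $\mur=\mu_1$ and $\muc=(\mu_2,\mu_3)$.

The gradient of $|\muhk|^2$ at $x$ is $2D_\xi x$, where $\xi=\muhk(x)$. We have $D_\xi^2=-\sum_a\xi_a^2+\sum_{\mathrm{cyc}}I_c[\xi_a,\xi_b]$, and $\zeta$ is orthogonal to all brackets. Therefore
\begin{equation}\label{Square}
|D_\xi x|^2=\sum_a|\xi_ax|^2+6\inner{\xi_1}{[\xi_2,\xi_3]}\qquad\text{for }\xi=\Phi(x)-\zeta .
\end{equation}
The last term is the cross term of \cite[Remark 5.2]{Fisher}.

Let $H\subset K$ be a closed subgroup, and write $x=u+y$ with $u\in W^H$ and $y\perp W^H$. Then
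\begin{equation}\label{Split}
\Phi(x)=\Phi(u)+b(u,y)+\Phi(y).
\end{equation}
Here $\Phi(u)$ is $H$-invariant. The term $b(u,y)$ is orthogonal to every $H$-invariant $\xi$, because $D_\xi u\in W^H$ for such $\xi$. Both $\Phi(u)$ and $b(u,y)$ are orthogonal to $\fh^3$.

For explicit computations we identify $\fk^3$ with $i\fk\oplus\fg$ by $a=i\xi_1$ and $A=\xi_2-i\xi_3$. Then $D_\xi(v,w)=(av+A^\ast w,\,Av-aw)$, and $\Phi=(\Phi_\RR,\Phi_\CC)$ is given in terms of Hermitian products by
\[ \inner{a}{\Phi_\RR}=\tfrac12\big(\inner{av}{v}-\inner{aw}{w}\big),\qquad \inner{A}{\Phi_\CC}=\inner{Av}{w}. \]
The gradient of $|\muc|^2$ is $2(A^\ast w,Av)$, where $A=\muc(v,w)$.

The following lemma transfers examples from small groups to large ones.

\begin{lemma}\label{Levi}
Let $K$ be connected, let $L$ be the centralizer of a torus $S\subset K$, and let $\pi:L\to K_1$ be a surjective homomorphism. Identify $\fk_1$ with $(\ker d\pi)^\perp\subset\fl$, and let $\zeta\in\fk_1^3$ be central in $\fk^3$. Then every unitary representation $U$ of $K_1$ lies in a unitary representation $V$ of $K$ such that the moment map $\Phi-\zeta$ of $K$ restricts on $T^\ast U$ to that of $K_1$. The gradients of $|\muhk|^2$ and $|\muc|^2$ are tangent to $T^\ast U$.
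\end{lemma}
\begin{proof}
Since $\Phi$ is additive over direct sums, we may assume that $U$ is irreducible. By Frobenius reciprocity, $U$ is an $L$-submodule of some $V$. The torus $S$ acts on $U$ by scalars, and $\Phi(tv,tw)=\Phi(v,w)$ for $|t|=1$. So $\Phi(T^\ast U)$ is fixed by $S$, and lies in $\fl^3$. It is orthogonal to $(\ker d\pi)^3$, hence lies in $\fk_1^3$. Finally, $D_\xi$ preserves $T^\ast U$ for $\xi\in\fk_1^3$.
\end{proof}

\section{Equivariant Morse Theory}\label{Morse}

Following \cite{JKK}, we call $f$ \emph{flow-closed} if all forward trajectories of $-\nabla f$ are bounded. Our functions are polynomials, so they have finitely many critical values. They also satisfy the classical \loj\ inequality \cite{Loj}: near any point $p$,
\[ |\nabla f|\ge k|f-f(p)|^\gamma\qquad\text{for some } k>0,\ \gamma\in[\tfrac12,1). \]
An arc of a trajectory along which $f>f_c$ and $|\nabla f|\ge k(f-f_c)^\gamma$ has length at most
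\begin{equation}\label{Length}
k^{-1}(1-\gamma)^{-1}\big(f(x_0)-f_c\big)^{1-\gamma},
\end{equation}
where $x_0$ is its initial point (see \cite{Lerman}). In particular every bounded trajectory converges to a critical point.

\begin{theorem}[{Jeffrey--Kiem--Kirwan \cite[Theorem 1.2]{JKK}}]\label{JKKTheorem}
Let $K$ be connected. If $|\muc|^2$ is flow-closed, then its Morse stratification is equivariantly perfect, and $H_K^\ast\to H_K^\ast(\muc^{-1}(0))$ is surjective.
\end{theorem}

No regularity of the level is assumed here. If $\zeta=(0,\beta)\in i\fk\oplus\fg$, then $\muhk^{-1}(0)$ is a $K$-equivariant deformation retract of $\muc^{-1}(0)$ by \cite{Neeman,Schwarz}, so
\begin{equation}\label{Retract}
H_K^\ast(\muc^{-1}(0))\cong H_K^\ast(\muhk^{-1}(0)).
\end{equation}
Conjecture 1.5 of \cite{JKK} asserts that $|\muc|^2$ is flow-closed for every linear action. We say that a property holds \emph{universally} for $K$ if it holds for every $V$ and every $\zeta$.

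\begin{theorem}\label{FlowTheorem}
For connected $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is semisimple or a torus.
\item $|\muc|^2$ is universally flow-closed.
\item $H_K^\ast\to H_K^\ast(\muc^{-1}(0))$ is universally surjective.
\end{enumerate}
\end{theorem}

The levels used to prove this theorem may be singular. Surjectivity also fails at regular levels.

\begin{theorem}\label{KirwanFails}
Let $K=SU(2)\times U(1)$, let $\chi$ be the standard character of $U(1)$, with weight $\theta$, and let
\[ V=(\CC^2\otimes\chi)\oplus(\CC^2)^{\oplus m},\qquad m\geq1,\qquad \zeta=(0,\theta). \]
Then $K$ acts freely on $\muhk^{-1}(0)$, and the quotient $M$ has the cohomology ring of a smooth projective quadric of complex dimension $2m-2$. The Kirwan map is not surjective in degree $2m-2$, and $|\muc|^2$ is not flow-closed.
\end{theorem}

\section{\loj\ Inequalities}\label{Inequalities}

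As in \cite{Fisher}, a function $f\ge0$ satisfies a \emph{global \loj\ inequality} if for each $f_c\geq 0$ there are $\epsilon,k>0$ and $0<\gamma<1$ such that
\[ |\nabla f(x)|\ge k|f(x)-f_c|^\gamma\qquad\text{whenever }|f(x)-f_c|<\epsilon. \]
By \eqref{Length}, such a function is flow-closed \cite[Proposition 4.3]{Fisher}.

\begin{theorem}[{Fisher \cite[Theorem 4.7]{Fisher}}]\label{FisherTheorem}
If $\mu$ is a K\"ahler moment map for a unitary representation of a compact group $K$, then $|\mu|^2$ satisfies a global \loj\ inequality with $\gamma=3/4$. If $K$ is a torus, so do $|\muc|^2$ and $|\muhk|^2$.
\end{theorem}

The proof in \cite{Fisher} is written for the trace form, but uses only its invariance. Our main results are the following two theorems.

\begin{theorem}\label{Estimate}
Let $K$ be any compact Lie group, let $V$ and $\zeta$ be arbitrary, and let $f=|\muhk|^2$. There are $k,\epsilon>0$ such that
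\begin{equation}\label{MainInequality}
|\nabla f(x)|\ge k f(x)^{3/4}\qquad\text{whenever } f(x)<\epsilon .
\end{equation}
If $\zeta=0$, this holds on all of $W$. If $0$ is a regular value of $\muhk$, then \eqref{MainInequality} holds with $1/2$ in place of $3/4$.
\end{theorem}

\begin{theorem}\label{MainTheorem}
Let $K$ be connected, and let $r$ be the rank of $[K,K]$.
\begin{enumerate}
\item If $K$ is semisimple or $r\le1$, then $|\muhk|^2$ universally satisfies a global \loj\ inequality. Otherwise there are $V$ and $\zeta$ for which it is not even flow-closed.
\item The function $|\muc|^2$ universally satisfies a global \loj\ inequality if and only if $K$ is a torus or $SO(3)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $\zeta=0$ of Theorem \ref{Estimate} is the \hk\ analogue of Neeman's inequality \cite[Theorem A.1]{Neeman}. By homogeneity, its exponent cannot be lowered unless $\Phi=0$. The exponent $1/2$ cannot be lowered near a regular zero of $\muhk$ when $\fk\neq0$. For nonsemisimple groups with $r=1$, such as $U(2)$, we do not determine the best exponent at levels $f_c>0$.
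\end{remark}

\begin{remark}
By \eqref{Length} and \eqref{MainInequality}, a trajectory starting at $x$ with $f(x)<\epsilon$ converges to a zero of $\muhk$, and has length at most $4k^{-1}f(x)^{1/4}$. Example \ref{Escape} shows that the corresponding statement for $|\muc|^2$ is false.
\end{remark}

\section{Proof of the Gradient Estimates}\label{Proof}

We may assume that $K$ is connected. The main step is to attach a ``stabilizer'' to an arbitrary, possibly unbounded, sequence of points, by iterating the usual slice construction. Given a subalgebra $\fh\subset\fk$, we write $\eta=\eta'+\eta''$ with $\eta'\in\fh$ and $\eta''\perp\fh$, and similarly for triples.

\begin{lemma}\label{Stabilizer}
Let $(x_n)$ be a sequence in $W$. After passing to a subsequence and moving each $x_n$ within its $K$-orbit, there are a closed connected subgroup $H\subset K$ and numbers $\epsilon_n\to0$ such that
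\begin{enumerate}
\item $x_n=u_n+y_n$, with $u_n\in W^H$, $y_n\perp W^H$, and $(y_n)$ bounded;
\item $|\eta''|\le\epsilon_n|\eta x_n|$ for all $\eta\in\fk$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\dim K$. Adding $K$-fixed vectors to the $x_n$ affects neither conclusion, so assume $x_n\perp W^K$. If a subsequence is bounded, take $H=K$.

Otherwise we may assume $|x_n|\to\infty$ and $x_n/|x_n|\to u$. The identity component $K_1$ of the stabilizer of $u$ has smaller dimension than $K$. Move $x_n$ within its orbit so as to maximize $\inner{x_n}{u}$. Then $x_n\perp\fk u$, and still $x_n/|x_n|\to u$. Both properties are preserved by $K_1$. We may therefore also assume that the lemma holds for $K_1$, with a subgroup $H\subset K_1$ and numbers $\delta_n\to0$. This gives (1).

Write $\eta=\eta_0+\eta_1$ with $\eta_0\perp\fk_1$ and $\eta_1\in\fk_1$. Since $K_1$ preserves $\fk u$, we have $\eta_1x_n\perp\fk u$. The projection of $\eta x_n$ to $\fk u$ is therefore $|x_n|\big(\eta_0u+o(|\eta_0|)\big)$. The map $\eta_0\mapsto\eta_0u$ is injective, so $|\eta_0||x_n|\le C|\eta x_n|$ for large $n$. It follows that $|\eta_1x_n|\le C'|\eta x_n|$, and
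\[ |\eta''|\le|\eta_0|+\delta_n|\eta_1x_n|\le\big(C/|x_n|+C'\delta_n\big)|\eta x_n|. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Estimate}]
Suppose that one of the first two assertions fails. Then there are points at which $r_n=|\muhk|>0$ and $|\nabla f|=o(r_n^{3/2})$, and either $r_n\to0$ or $\zeta=0$. Dividing these points by $\sqrt{r_n}$, we obtain $x_n$ such that
\[ \xi_n:=\Phi(x_n)-\zeta/r_n\quad\text{satisfies}\quad |\xi_n|=1,\qquad D_{\xi_n}x_n\to0. \]
Apply Lemma \ref{Stabilizer}. By \eqref{Square}, each component of $\xi_n$ sends $x_n$ to a bounded sequence. Hence $\xi_n''\to0$ and $|\xi_n'|\to1$.

By \eqref{Split}, $\xi_n'=\Phi(y_n)'-\zeta'/r_n$. As $y_n$ is bounded, $\zeta'/r_n$ is bounded, which forces $\zeta'=0$. Thus $\xi_n'=\Phi(y_n)'$.

Next, $\Phi(u_n)-\zeta/r_n$ is $H$-invariant. So \eqref{Split} shows that $b(u_n,y_n)$ is the component of $\xi_n-\Phi(y_n)$ orthogonal to the $H$-invariants. In particular $b(u_n,y_n)$ is bounded, however large $u_n$ may be. Therefore
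\[ \inner{D_{\xi_n}x_n}{y_n}=2|\xi_n'|^2+\inner{\xi_n''}{b(u_n,y_n)+2\Phi(y_n)}\longrightarrow2. \]
But the left side tends to $0$. This proves the first two assertions.

Now let $0$ be a regular value, so that points of $\muhk^{-1}(0)$ have finite stabilizers. We claim that there is $\delta>0$ such that $|\eta x|\ge\delta|\eta|$ for all $\eta\in\fk$ whenever $f(x)$ is small enough. Given this, \eqref{Square} yields $\frac14|\nabla f|^2\ge\delta^2f-Cf^{3/2}$, which proves the last assertion.

If the claim fails, then $f(x_n)\to0$ and $\eta_nx_n\to0$ for some $x_n$ and unit vectors $\eta_n$. After conjugating, we may assume that the $\eta_n$ lie in a fixed Cartan subalgebra and converge to $\eta$. Let $H$ be the torus generated by $\eta$, and write $x_n=u_n+y_n$ as in \eqref{Split}. The $\eta_n$ preserve $(W^H)^\perp$ and are uniformly invertible there for large $n$, so $y_n\to0$. Hence $\muhk(u_n)$, which is the $H$-invariant part of $\muhk(x_n)-\Phi(y_n)$, tends to $0$. By \eqref{MainInequality}, for large $n$ the trajectory through $u_n$ converges to a zero of $\muhk$. That zero is fixed by $H$, a contradiction.
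\end{proof}

\begin{proposition}\label{RankOne}
If $r\le1$, then $f=|\muhk|^2$ satisfies a global \loj\ inequality.
\end{proposition}
\begin{proof}
If the inequality fails at $f_c$, there are $x_n$ with $0<|f(x_n)-f_c|<1/n$ and $|\nabla f(x_n)|<\frac1n|f(x_n)-f_c|^{1-1/n}$. It suffices to find $\gamma<1$ such that, along a subsequence,
\begin{equation}\label{Goal}
|f(x_n)-f_c|^\gamma=O(|\nabla f(x_n)|).
\end{equation}
Apply Lemma \ref{Stabilizer}, and assume that $y_n$ and $\muhk(x_n)$ converge. We drop the index $n$ and write $\xi=\muhk(x)$. Since $[\fk,\fk]$ is $0$ or $\mathfrak{su}(2)$, either $\fh$ is abelian or it contains $[\fk,\fk]$.

Case 1: $\fh$ is abelian. The trilinear form $\inner{\cdot}{[\cdot,\cdot]}$ vanishes when two of its arguments lie in $\fh$. So the cross term in \eqref{Square} is $O(|\xi''|^2)$, which is $O(\epsilon_n^2\sum_a|\xi_ax|^2)$. Hence $|\xi_ax|=O(|\nabla f|)$ for each $a$. Now $2|\xi_ax|$ is the norm of the gradient of $|\mu_a|^2$, and $\mu_a$ is a K\"ahler moment map for $I_a$. Applying Theorem \ref{FisherTheorem} to each $\mu_a$ at the level $\lim|\mu_a(x_n)|^2$, and summing, gives \eqref{Goal} with $\gamma=3/4$.

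Case 2: $\fh\supset[\fk,\fk]$. Then $W^H$ is $K$-stable and $\xi''$ is central. We have an orthogonal decomposition
\[ D_\xi x=D_{\xi''}u+(D_{\xi'}y+D_{\xi''}y), \]
and $|D_{\xi''}u|^2=\sum_a|\xi_a''u|^2$. By Lemma \ref{Stabilizer}, $|\xi''|\le\epsilon_n(|D_{\xi''}u|+C|\xi''|)$. Thus $|\xi''|=O(|\nabla f|)$, and then $|D_{\xi'}y|=O(|\nabla f|)$. Put $f_H(y)=|\Phi(y)'-\zeta'|^2$. Then $f(x)=f_H(y)+|\xi''|^2$ and $\nabla f_H(y)=2D_{\xi'}y$. The classical \loj\ inequality for $f_H$ at $\lim y_n$ gives \eqref{Goal}.
\end{proof}

\begin{proposition}\label{SO3}
If $K=SO(3)$ and $f=|\muc|^2$, then $|\nabla f|\ge kf^{3/4}$ on $W$ for some $k>0$.
\end{proposition}
\begin{proof}
Every nonzero $A\in\fsl_2$ has a one-dimensional kernel in each irreducible representation of $SO(3)$. So its rank on $V$ is independent of $A$. The Moore--Penrose inverse $A^+$ is then continuous in $A\neq0$, and $\|A^+\|\le C/|A|$. For $A=\muc(v,w)\neq0$, since $\zeta=0$, we get
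\[ |A|^2=\inner{Av}{w}=\inner{A^+Av}{A^\ast w}\le C|A|^{-1}|Av||A^\ast w|\le C|A|^{-1}|\nabla f|^2. \qedhere\]
\end{proof}

\section{Proof of the Classification}\label{Classification}

Throughout this section $K$ is connected, with maximal torus $T$.

\subsection{The Complex Moment Map}

\begin{proof}[Proof of Theorem \ref{FlowTheorem}]
For tori, (2) follows from Theorem \ref{FisherTheorem}. For semisimple $K$, the function $f=|\muc|^2$ is homogeneous of degree four, so $\frac{d}{dt}|x|^2=-8f\le0$ along the flow. Thus (1) implies (2). By Theorem \ref{JKKTheorem}, (2) implies (3).

Suppose that (1) fails. Choose a nontrivial character $\theta$ of $K$ and a simple root $\alpha$. Writing weights additively, let $\delta$ be the sum of the positive roots, and set
\[ \Lambda=\delta+\theta,\qquad\lambda_1=\Lambda-\alpha,\qquad\lambda_2=\alpha-\delta,\qquad\lambda_3=\Lambda+\theta. \]
These weights pair with $\alpha^\vee$ to give $2,0,0,2$ respectively. Let $V=V_1\oplus V_2\oplus V_3$, where the $V_i$ are irreducible with extremal weights $\Lambda,\lambda_2,\lambda_3$. The weights $\lambda_1$ and $\Lambda$ have multiplicity one in $V_1$, and a root vector of $\alpha$ maps the first weight space onto the second. For $i=2,3$, the weight $\lambda_i+\alpha$ is longer than $\lambda_i$, so it does not occur in $V_i$.

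Take $\zeta=(0,\theta)$, and suppose that the map in (3) is surjective. Let
\[ Z=\{\Phi_\RR=\theta,\ \Phi_\CC=0\}. \]
The unit quaternions commute with $K$ and rotate the three components of $\Phi$, so $Z$ is $K$-homeomorphic to $\muhk^{-1}(0)$. By \eqref{Retract}, $H_K^\ast\to H_K^\ast(Z)$ is onto. Since $H_T^\ast(Z)=H_T^\ast\otimes_{H_K^\ast}H_K^\ast(Z)$, so is $H_T^\ast\to H_T^\ast(Z)$.

The larger torus $\hat T=T\times U(1)^3\times U(1)$ also acts on $Z$. Here $U(1)^3$ acts by scalars on the three summands $V_i\oplus V_i$, and the last circle acts by $(v,w)\mapsto(v,sw)$. By the Leray--Hirsch theorem, $H_{\hat T}^\ast\to H_{\hat T}^\ast(Z)$ is onto.

This implies that $Z^S$ is connected or empty for every subtorus $S\subset\hat T$. Indeed, let $\mathfrak p=\ker(H_{\hat T}^\ast\to H_S^\ast)$. The localization theorem \cite[Chapter III]{Hsiang} gives $H_{\hat T}^\ast(Z)_{\mathfrak p}\cong H_{\hat T}^\ast(Z^S)_{\mathfrak p}$. The left side is a quotient of a local ring. The right side is a product over the components of $Z^S$, and each factor is nonzero because it maps to the fraction field of $H_S^\ast$.

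Now take
\[ S=\{(t,\lambda_1(t)^{-1},\lambda_2(t)^{-1},\lambda_3(t)^{-1},\alpha(t)^{-1}):t\in T\}. \]
A point $(v,w)$ is fixed by $S$ when each $v_i$ has weight $\lambda_i$ and each $w_i$ has weight $\lambda_i+\alpha$. Thus $w_2=w_3=0$, and $Z^S\subset\CC^4$ is defined by
\[ |v_1||w_1|=0,\qquad \lambda_1|v_1|^2-\Lambda|w_1|^2+\lambda_2|v_2|^2+\lambda_3|v_3|^2=2\theta. \]
There are solutions with $v_1\ne0$, since $\lambda_1+\lambda_2=\theta$. There are solutions with $w_1\neq0$, since $\lambda_3-\Lambda=\theta$. There are none with $v_1=w_1=0$: pairing with $\alpha^\vee$ would give $v_3=0$, and then $\theta$ would lie in the span of the roots. So $Z^S$ is disconnected, a contradiction.
\end{proof}

\begin{proposition}\label{Homogeneous}
Let $K$ be semisimple, nontrivial, and different from $SO(3)$. Then for some $V$, the function $f=|\muc|^2$ satisfies no global \loj\ inequality.
\end{proposition}
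\begin{proof}
If $K$ has rank at least two, it contains the centralizer of a torus which maps onto $SO(3)\times U(1)$. By Lemma \ref{Levi}, it suffices to treat $SU(2)$ and $SO(3)\times U(1)$, with $\zeta=0$. We construct points, depending on $\epsilon\to0$, at which $\Phi_\CC$ equals a prescribed $A=A(\epsilon)$ with nonzero limit, while $\nabla f\to0$. After rescaling, these points violate the inequality at $f_c=0$ for every choice of constants.

We include in $V$ one copy of the adjoint representation $\fsl_2$. Let $A_0\ne0$ be the component of $A$ in $\fsl_2$. Any linear functional on $\fg$ that vanishes on the centralizer of $A$ has the form $B\mapsto\inner{[B,A_0]}{w_0}$. The point $(RA_0,w_0/R)\in T^\ast\fsl_2$ adds this functional to $B\mapsto\inner{B}{\Phi_\CC}$. Its contribution to $(A^\ast w,Av)$ is $(A^\ast w_0/R,0)$, which is as small as we please for large $R$. It therefore suffices to find $(v,w)$ in another representation such that
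\[ Av\to0,\qquad A^\ast w\to0,\qquad \inner{Bv}{w}=\inner{B}{A}\ \text{ whenever }[B,A]=0. \]

For $SU(2)$, use $\CC^2$ and take
\[ A=\begin{pmatrix}0&1\\ \epsilon^2&0\end{pmatrix},\qquad v=|A|^2\epsilon^{-1}\begin{pmatrix}1\\0\end{pmatrix},\qquad w=\epsilon^{-1}\begin{pmatrix}0\\1\end{pmatrix}. \]
Then $Av$ and $A^\ast w$ are $O(\epsilon)$, we have $\inner{Av}{w}=|A|^2$, and the centralizer is $\CC A$.

For $SO(3)\times U(1)$, use $(\CC^3\otimes\chi)\oplus\chi$. Let $z$ be the central element acting by $1$ on $\chi$. Choose a root vector $e$ and an orthonormal weight basis of $\CC^3$ with $ev_{-1}=v_0$ and $ev_0=v_1$. Take $A=e+\epsilon z$, whose centralizer is spanned by $e$ and $z$. In the first summand put
\[ v=-\tfrac12|e|^2\epsilon^{-3/2}(v_1-\epsilon v_0+\epsilon^2v_{-1}),\qquad w=\epsilon^{-3/2}(v_{-1}-\epsilon v_0+\epsilon^2v_1). \]
Then $Av$ and $A^\ast w$ are $O(\epsilon^{3/2})$, while $\inner{ev}{w}=|e|^2$ and $\inner{zv}{w}=O(\epsilon^{-1})$. A point of $T^\ast\chi$ of norm $O(\epsilon^{-1/2})$ corrects the last value to $\epsilon|z|^2$. It contributes only $O(\epsilon^{1/2})$ to $Av$ and $A^\ast w$.
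\end{proof}

\subsection{The Hyperk\"ahler Moment Map}

The unbounded trajectories of $-\nabla|\muhk|^2$ will come from a saddle point at infinity. The next lemma detects them by a standard linking argument.

\begin{lemma}\label{Saddle}
Let $f$ be a polynomial on a Euclidean space. Let $\Psi(\rho,z)$ be a diffeomorphism onto an open subset of that space, defined for small $\rho>0$ and for $z$ near $z_0$, with $|\Psi|\to\infty$ uniformly as $\rho\to0$. Suppose that $F=f\circ\Psi$ extends smoothly across $\rho=0$, and that $z_0$ is a nondegenerate critical point of $F(0,\cdot)$, with value $f_c$. Let $g(\rho)$ be the value of $F(\rho,\cdot)$ at its nearby critical point. If $g(\rho)>f_c$ for all small $\rho>0$, then $f$ is not flow-closed.
\end{lemma}
\begin{proof}
By the Morse lemma with parameters, we may assume
\[ F=g(\rho)+|z_+|^2-|z_-|^2\qquad\text{for } 0\le\rho\le\rho_0,\ |z_\pm|\le\delta. \]
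Let $\Sigma$ be the image of $\{0<\rho\le\rho_0,\ |z_+|\le\delta,\ z_-=0\}$. It is a closed subset on which $f>f_c$. Choose $\epsilon\in(0,\delta^2)$ such that $f>f_c+\epsilon$ on $\partial\Sigma$ and $f$ has no critical value in $(f_c,f_c+\epsilon]$. Choose $\rho_1\in(0,\rho_0)$ with $g(\rho_1)<f_c+\epsilon$, and let $\Delta$ be the image of the disc $\{\rho=\rho_1,\ z_+=0,\ |z_-|\le\delta\}$. Then $f<f_c+\epsilon$ on $\Delta$ and $f<f_c$ on $\partial\Delta$. Moreover $\Delta$ meets $\Sigma$ transversally in one point.

Suppose that $f$ is flow-closed, and let $\varphi_t$ be the flow of $-\nabla f$. For $t\ge0$, the disc $\varphi_t(\Delta)$ misses $\partial\Sigma$, and its boundary misses $\Sigma$. Its intersection number with $\Sigma$ modulo $2$ is therefore $1$. So there are $p_n\in\Delta$ with $\varphi_n(p_n)\in\Sigma$. Passing to a subsequence, let $p_n\to p$. Then $f(\varphi_t(p))\ge f_c$ for all $t$, so $\varphi_t(p)$ converges to a critical point $p_\infty$ with $f(p_\infty)=f_c$.

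Take a ball $B$ about $p_\infty$ that is disjoint from $\Sigma$. By \eqref{Length}, trajectories starting in a sufficiently small open ball $B'$ about $p_\infty$ stay in $B$ as long as $f>f_c$. For some $t_0$ we have $\varphi_{t_0}(p)\in B'$, and hence $\varphi_{t_0}(p_n)\in B'$ for large $n$. Then $\varphi_n(p_n)\in B$, a contradiction.
\end{proof}

\begin{proposition}\label{HKEscape}
If $K$ is not semisimple and $r\ge2$, then $f=|\muhk|^2$ is not flow-closed for some $V$ and $\zeta$.
\end{proposition}
\begin{proof}
Let $\theta$ be a nontrivial character of $K$, and let $L$ be the centralizer of a torus such that $[L,L]$ has rank two. Then $L$ maps onto $L/Z(L)\times U(1)$, the second component being $\theta$. By Lemma \ref{Levi}, we may assume that $K$ is the product of an adjoint group of rank two with $U(1)$, and that $\theta$ is the standard weight of $U(1)$. We take $\zeta=(\theta,0)\in i\fk\oplus\fg$.

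\emph{Step 1: the principal subalgebra.}
Let $\fa=i\,\mathrm{Lie}(T)$. Let $\alpha_1,\alpha_2$ be the simple roots and $\omega_1,\omega_2$ the fundamental weights. Choose unit root vectors $E_i$, so that $[E_i,E_j^\ast]=\delta_{ij}\alpha_i$. Define $h\in\fa\cap[\fg,\fg]$ by $\alpha_1(h)=\alpha_2(h)=2$. It is a positive combination of the $\alpha_i$. Hence there is a unit vector $E=c_1E_1+c_2E_2$, with $c_i>0$, such that
\[ [E,E^\ast]=c_1^2\alpha_1+c_2^2\alpha_2 \]
is a multiple of $h$. Number the roots so that $c_1\ge c_2$.

Let $\fh\subset\fg$ be spanned by $E$, $E^\ast$, $h$ and the centre, and let $\fm=\fh^\perp$. Primes and double primes denote components in $\fh$ and $\fm$. Under a principal $\fsl_2$, a semisimple Lie algebra of rank two has exactly two irreducible summands \cite{Kostant}, so $\fm$ is irreducible. Let $a_0\in\fa\cap\fh$ be the sum of $h$ and the central element on which $\theta=-1$.

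\emph{Step 2: the representation.}
Let $V_1$ be irreducible with lowest weight $\lambda$, and $V_2$ irreducible with highest weight $\nu$, where
\[ \lambda=-6\omega_1+(1-6\omega_1(h))\theta,\qquad \nu=6\omega_2+6\omega_2(h)\theta. \]
The factor $6$ puts $6\omega_i$ in the root lattice. Note that $\lambda(a_0)=-1$, $(\lambda+\alpha_1)(a_0)=1$ and $\nu(a_0)=0$.

Let $V_3$ be the orthogonal complement of the $\fg$-invariants in $\mathrm{Sym}^2[\fg,\fg]$. In this symmetric square, the invariants of $\fh$ and of $\fg$ have dimensions $2$ and $1$ if $[\fg,\fg]$ is simple, and $3$ and $2$ otherwise. So the $\fh$-fixed vectors of $V_3$ form a line $\CC u$, and $\fm u\ne0$. By Schur's lemma we can normalize $u$ so that $|\eta u|=|\eta|$ for all $\eta\in\fm$. We obtain an orthogonal sum of $\fh$-modules
\[ V_3=\CC u\oplus\fm u\oplus V_4, \]
where $V_4$ has no nonzero fixed vector. Set $V=V_1\oplus V_2\oplus V_3$.

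Each $V_i$ has a real form, stable under $\fa$, the $E_j$ and the $E_j^\ast$, on which the Hermitian product is real; we take $u$ real. Write $V_i[d]$ for the real vectors on which $h$ acts by $d$. Let $v_1\in V_1$ and $v_2\in V_2$ be real unit vectors of weights $\lambda$ and $\nu$. Then $E_2v_1=0$, and $E_1v_1=q_0w_1$ with $q_0>0$ and $|w_1|=1$. Define
\[ W_0=\{(v,w):\ v\in\RR v_1\oplus\RR v_2\oplus V_3[0],\ \ w\in\RR w_1\oplus V_3[2]\}. \]
In each of the three summands, $v$ ranges over some $V_i[d]$ and $w$ over $V_i[d+2]$. Hence $\muhk(W_0)$ lies in $\mathcal C=\fa\oplus(\RR E_1+\RR E_2)$, and $\nabla f$ is tangent to $W_0$. It suffices to apply Lemma \ref{Saddle} to $f|_{W_0}$.

\emph{Step 3: coordinates at infinity.}
For $\sigma=(\sigma_\RR,\sigma_\CC)\in\mathcal C$ with both components in $\fm$, put $n_\sigma=(\sigma_\RR u,\sigma_\CC u)$. Then $W_0$ is the orthogonal sum of $\RR(u,0)$, the plane of all $n_\sigma$, and $P=P_0\oplus P_1$, where
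\[ P_0=\{(s_1v_1+s_3v_2,\ s_2w_1)\},\qquad P_1=V_4[0]\oplus V_4[2]. \]
Let $\Psi(\rho,\sigma,p)=\rho^{-1}(u,0)+\rho n_\sigma+p$ for $p\in P$. We have $\Phi(u,0)=0$, $b((u,0),n_\sigma)=\sigma$ and $b((u,0),p)=0$. Also $b(n_\sigma,p)'=0$, because $n_\sigma$ and $p$ lie in orthogonal $\fh$-modules. Therefore
\[ F=f\circ\Psi=\big|\sigma+\Phi(\rho n_\sigma+p)''\big|^2+\big|\Phi(p)'-\zeta+\rho^2\Phi(n_\sigma)'\big|^2, \]
which is a polynomial. Put $f_0(p)=|\Phi(p)'-\zeta|^2$. Near $\rho=0$ we may replace $\sigma$ by the coordinate $\tilde\sigma=\sigma+\Phi(\rho n_\sigma+p)''$, and then
\[ F=|\tilde\sigma|^2+f_0(p)+2\rho^2\inner{\Phi(p)'-\zeta}{\Phi(n_\sigma)}+O(\rho^4). \]
Consequently a nondegenerate critical point $p_0$ of $f_0$ gives one of $F(0,\cdot)$, and
\begin{equation}\label{Gamma}
g(\rho)=f_0(p_0)+\Gamma\rho^2+O(\rho^3),\qquad \Gamma=\inner{D_\xi n_\sigma}{n_\sigma},
\end{equation}
where $\xi=\Phi(p_0)'-\zeta$ and $\sigma=-\Phi(p_0)''$.

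\emph{Step 4: the critical point.}
On $P_0$, put $X_i=s_i^2/2$ and $q=q_0s_1s_2$. Then
\[ \Phi_\RR=\lambda X_1-(\lambda+\alpha_1)X_2+\nu X_3,\qquad\Phi_\CC=qE_1,\qquad \Phi_\CC'=qc_1E. \]
The vectors $a_0$ and $\nu'$ form an orthogonal basis of $\fa\cap\fh$. Hence
\[ f_0=\frac{(1-X_1-X_2)^2}{|a_0|^2}+\ell^2+\kappa X_1X_2,\qquad\kappa=4q_0^2c_1^2, \]
where $\ell$ is an affine function of the $X_i$ in which $X_3$ has nonzero coefficient. In the coordinates $(X_1,X_2,\ell)$, this function has a nondegenerate critical point at
\[ X_1=X_2=X:=\frac{2}{4+\kappa|a_0|^2},\qquad \ell=0. \]
At this point $\Phi_\RR=-\alpha_1X+\nu X_3$ and $\Phi_\RR'-\theta=ta_0$, with $t=\kappa X/2>0$. Pairing the last equation with $h$ gives $\nu(h)X_3=t|h|^2+2X$, so $X_3>0$. We thus obtain a nondegenerate critical point $p_0$ of $f_0|_{P_0}$ with all $s_i>0$. There $\xi=(ta_0,A)$, where $A=qc_1E\neq0$.

The function $f_0$ is even in the variable $p_1\in P_1$, and
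\[ f_0(p_0+p_1)=f_0(p_0)+\inner{D_\xi p_1}{p_1}+O(|p_1|^4). \]
On $P_1$ we have $D_\xi(v,w)=(A^\ast w,\,Av-2tw)$. The map $A:V_4[0]\to V_4[2]$ is bijective, because $V_4$ is a sum of nontrivial irreducible $\fsl_2$-modules of odd dimension. So $D_\xi$ is invertible on $P_1$, and $p_0$ is a nondegenerate critical point of $f_0$ on all of $P$.

\emph{Step 5: the sign.}
Let $B_i=\inner{\alpha_i}{\Phi_\RR(p_0)}$. Since $\nu\perp\alpha_1$, we have $B_1=-|\alpha_1|^2X<0$. Pairing $\Phi_\RR'-\theta=ta_0$ with $[E,E^\ast]$ gives
\[ 2t=c_1^2B_1+c_2^2B_2, \]
so $B_2>0$. Since $\alpha_1-\alpha_2$ vanishes on $\fa\cap\fh$, the element $\sigma=-\Phi(p_0)''$ satisfies
\[ (\alpha_1-\alpha_2)(\sigma_\RR)=B_2-B_1,\qquad\sigma_\CC=-qc_2(c_2E_1-c_1E_2). \]
Using $\fh u=0$ and the normalization of $u$, we compute
\begin{align*}
\Gamma&=2\inner{[A,\sigma_\RR]}{\sigma_\CC}-2t|\sigma_\CC|^2\\
&=2q^2c_1^2c_2^2(B_2-B_1)-q^2c_2^2(c_1^2B_1+c_2^2B_2)\\
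&=q^2c_2^2\big((2c_1^2-c_2^2)B_2-3c_1^2B_1\big).
\end{align*}
This is positive because $c_1\ge c_2$. By \eqref{Gamma}, Lemma \ref{Saddle} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
If $K$ is semisimple then $\zeta=0$. In that case an inequality $|\nabla f|\ge kf^{3/4}$ on $W$ gives a global \loj\ inequality at every level. So (1) follows from Theorem \ref{Estimate} and Propositions \ref{RankOne} and \ref{HKEscape}.

In (2), the inequality holds for tori by Theorem \ref{FisherTheorem} and for $SO(3)$ by Proposition \ref{SO3}. It fails for the other nontrivial semisimple groups by Proposition \ref{Homogeneous}. For all remaining groups it fails by Theorem \ref{FlowTheorem}, since it would imply flow-closedness.
\end{proof}

\section{Even-Dimensional Quadrics}\label{Quadrics}

Let $K$, $V$ and $\zeta$ be as in Theorem \ref{KirwanFails}, and let $G=SL_2\times\CC^\ast$. Write a point of $W$ as $(v_j,\phi_j)_{j=0}^m$, where $\phi_j=\inner{\cdot}{w_j}$ is a row vector and $j=0$ labels $\CC^2\otimes\chi$. The equation $\muc=0$ reads
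\begin{equation}\label{QuadricEquations}
\phi_0v_0=1,\qquad \sum_{j=0}^m v_j\phi_j\ \text{ is a scalar matrix.}
\end{equation}

We first give an unbounded trajectory directly, without using Theorem \ref{JKKTheorem}.

\begin{example}\label{Escape}
Let $J$ be the quaternionic structure on $\CC^2$ that commutes with $SU(2)$, so that $JA^\ast J=A$ for $A\in\fsl_2$. Let $W_0$ be the subspace on which $w_1=Jv_1$ and $v_j=w_j=0$ for $j\ge2$. The gradient of $f=|\muc|^2$ is tangent to $W_0$, since $J(A^\ast w_1)=Av_1$ there.

On $W_0$, the matrix $v_1\phi_1$ ranges over exactly the nilpotent matrices. If $\phi_0v_0=1$, then the traceless part of $v_0\phi_0$ has eigenvalues $\pm\frac12$. So \eqref{QuadricEquations} has no solution in $W_0$. On the other hand, we can choose points of $W_0$ with
\[ v_0\phi_0=\begin{pmatrix}1&s\\0&0\end{pmatrix},\qquad v_1\phi_1=\begin{pmatrix}-1/2&-s\\1/(4s)&1/2\end{pmatrix}, \]
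and at these points $f=O(s^{-2})$. For large $s$ this is below every positive critical value of $f$. The trajectory through such a point cannot converge, so it is unbounded.
\end{example}

\begin{proof}[Proof of Theorem \ref{KirwanFails}]
The last assertion is Example \ref{Escape}. For the others, note that $G$ acts transitively on the pairs $(v_0,\phi_0)$ with $\phi_0v_0=1$. The stabilizer of $v_0=(1,0)^T$, $\phi_0=(1,0)$ is
\[ \{(\mathrm{diag}(t^{-1},t),t)\}\cong\CC^\ast. \]
Fix this pair, and write $v_j=(a_j,b_j)^T$ and $\phi_j=(c_j,d_j)$ for $j\ge1$. Then \eqref{QuadricEquations} becomes
\[ a\cdot d=0,\qquad b\cdot c=0,\qquad b\cdot d-a\cdot c=1. \]
Give $\CC^m\oplus\CC^m$ the nondegenerate symmetric form $B((a,d),(a',d'))=a\cdot d'+a'\cdot d$. Put $p=(a,d)$ and $p'=(b,-c)$; the stabilizer $\CC^\ast$ acts on these with weights $-1$ and $1$. We obtain
\[ \muc^{-1}(0)=G\times_{\CC^\ast}X,\qquad X=\{(p,p'):B(p,p)=B(p',p')=0,\ B(p,p')=1\}. \]
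Since $\CC^\ast$ acts freely on $X$, the group $G$ acts freely on $\muc^{-1}(0)$. In particular $K$ acts freely on $\muhk^{-1}(0)$.

The map $(p,p')\mapsto[p]$ makes $X/\CC^\ast$ a fibre bundle over the quadric $Q=\{B(p,p)=0\}\subset\mathbb{CP}^{2m-1}$, with fibre $\CC^{2m-2}$. By \eqref{Retract},
\[ H^\ast(M)\cong H_K^\ast(\muc^{-1}(0))\cong H_{\CC^\ast}^\ast(X)\cong H^\ast(Q). \]
Under these isomorphisms the Kirwan map factors through $H_{\CC^\ast}^\ast$, a polynomial ring on one generator of degree two. Its image therefore has dimension at most one in each degree. But $H^{2m-2}(Q)$ has dimension two.
\end{proof}

\begin{remark}
For $m=1$ the quotient consists of two points. For $m=2$ it has the cohomology of $\mathbb{CP}^1\times\mathbb{CP}^1$, whereas $H_K^2$ is one-dimensional. The spaces themselves are familiar. They arise from the construction of orthogonal nilpotent orbits by Kraft and Procesi \cite{KP} and Kobak and Swann \cite{KS}, with $O(2)$ replaced by $SO(2)$ so that the level can be moved off zero. We have not found their consequence for the Kirwan map in the literature.
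\end{remark}

\begin{remark}
Rotate the complex structures so that $\zeta=(\theta,0)$. An element of $\fk$ fixing a point of $\mur^{-1}(0)$ is then orthogonal to $\theta$, so it lies in $\mathfrak{su}(2)$, and hence vanishes. Thus $0$ is also a regular value of $\mur$. For $m\ge2$, surjectivity fails in degree $2m-2$, which is below the middle degree $4m-4$ of $M$. Consequently Theorem 1.1 of the preprint \cite{FJKKW}, which asserts surjectivity away from the middle degree, cannot hold as stated.
\end{remark}

\end{document}
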